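# Exact positioning of surface modes and thresholdless solitons in two-dimensional chirped photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semi-infinite square photonic lattice whose propagation constants and couplings decay exponentially away from a corner. We prove that, for every strength and direction of the chirp, the fundamental mode is log-concave and has a single hump. We then find all positions that its maximum can take. In particular, any prescribed waveguide can be made the only one that supports nodeless solitons without a power threshold, and these solitons are stable. At weak chirp the distance of the mode from the surface follows an inverse cube-root law with an explicit coefficient. For isotropic chirp there is a unique critical value, at which the corner threshold vanishes linearly while the thresholds of the adjacent waveguides jump.

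## I. Introduction

The edge of a uniform waveguide array supports discrete surface solitons only above a threshold power [1]. In two dimensions the threshold persists, although numerical studies find it to be lower at edges and corners than in the bulk [2]. A chirp of the lattice can remove it. This was predicted for one-dimensional structures [3,4] and observed in laser-written arrays [5].

Molina, Kartashov, Torner, and Kivshar [6] extended these studies to a square lattice with two independent chirp parameters. Their computations on finite arrays show that the position of the fundamental mode forms terraces in the plane of these parameters, and that the corner soliton loses its threshold at large enough chirp. They proposed using the chirp to place the mode at a desired site. To our knowledge the evidence has remained numerical. It does not show whether the mode can split into several humps, whether the terraces skip some sites, or which chirp is needed for a distant site.

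The main obstacle is the shape of the mode. In the continuum, the ground state in a convex potential is log-concave [7], and a discrete version is known for chains [8]. On the square lattice the statement is false. For example, on the array $\{0,1\}\times\{0,1,2\}$ the convex potential $\Omega(2n-m)^2$ with large $\Omega$ gives two separate humps, at $(0,0)$ and $(1,2)$. The lattice Prékopa–Leindler inequalities [9] require a stronger, discrete form of convexity [10], which the chirp profile has only in the isotropic case.

In this paper we answer the three questions above for the infinite quadrant and arbitrary anisotropy. The key step is a proof that the fundamental mode satisfies the rhombus inequalities known from discrete convex analysis and the theory of hives [10,11]. From them we obtain a complete classification of the possible positions of the mode, and then locate the thresholdless solitons.

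Section II describes the model. Section III treats the shape and position of the linear mode. Section IV deals with solitons and their thresholds, and Sec. V summarizes the results.

## II. Model

We use the model of Ref. [6] in which both the propagation constants and the couplings are chirped. The waveguides occupy the sites $x=(n,m)$ of $Q=\{0,1,2,\dots\}^2$, and $e_1,e_2$ are the unit vectors. The chirp is $\sigma=(\sigma_1,\sigma_2)$ with $\sigma_1,\sigma_2>0$. We measure all constants in units of the coupling $V_0$ at the corner, and put $\lambda=\lambda_0/V_0\ge0$, where $\lambda_0$ is the propagation constant of the corner waveguide.

The field obeys $i\partial_z\psi+H\psi+\gamma|\psi|^2\psi=0$ with $\gamma>0$. Stationary modes $\psi=e^{i\beta z}C$ satisfy

$$\beta C=HC+\gamma|C|^2C,\qquad (HC)(x)=e^{-\sigma\cdot x}(KC)(x),\tag{1}$$

$$(KC)(x)=\lambda C(x)+\sum_{i=1,2}\big[C(x+e_i)+e^{\sigma_i}C(x-e_i)\big].\tag{2}$$

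All fields are zero outside the array. Norms are those of $\ell^2$, and the power is $P=\|C\|^2$.

The operator $H$ is symmetric and compact, has nonnegative entries, and is analytic in $\sigma$. By the Perron–Frobenius theorem its largest eigenvalue $\beta_0$ is simple and has a positive normalized eigenvector $\phi$, the *fundamental mode*. Thus a localized linear mode exists at every positive chirp. We write $\Gamma$ for the gap between $\beta_0$ and the rest of the spectrum, so that $0<\Gamma\le\beta_0$.

Let $M(\sigma)$ be the set of *peaks*, the sites where $\phi$ is largest. The two bonds at the corner have unit strength, so $\beta_0\ge\sqrt2$. Evaluating $H\phi=\beta_0\phi$ at a peak $x$ gives

$$\sqrt2\le\beta_0\le\sum_yH_{xy}\le e^{-\sigma\cdot x}\,(\lambda+2+e^{\sigma_1}+e^{\sigma_2}).\tag{3}$$

To describe $M$, we triangulate the quadrant by drawing the diagonal from $x+e_1$ to $x+e_2$ in every square. These diagonals are auxiliary and carry no coupling. A *face* is a single site, the two ends of an edge, or the three vertices of a triangle of this triangulation.

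## III. Linear surface modes

### A. Shape of the mode

Two adjacent triangles form a rhombus, which has one of three orientations. For a function $f$ we define

$$\begin{aligned}
R_0(x)&=f(x+e_1)f(x+e_2)-f(x)f(x+e_1+e_2),\\
R_1(x)&=f(x)f(x+e_2)-f(x+e_1)f(x-e_1+e_2),\\
R_2(x)&=f(x)f(x+e_1)-f(x+e_2)f(x+e_1-e_2).
\end{aligned}\tag{4}$$

In each line the first product is over the common edge of the two triangles. We call $R_j(x)$ *active* if this edge lies in the array. The edge lies in the rectangle spanned by the other two vertices, so an inactive $R_j(x)$ vanishes on any rectangular array.

**Theorem 1.** *For every chirp, all active $R_j(x)$ of the fundamental mode are strictly positive, on $Q$ and on every finite square array. On $Q$, the piecewise linear interpolant of $\ln\phi$ is therefore concave, every local maximum with respect to the triangulation is a peak, and $M(\sigma)$ is a face.*

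*Proof.* Let $f$ be the fundamental mode of the array considered, with eigenvalue $\beta$. On the array, $Kf=Vf$ with $V=\beta e^{\sigma\cdot x}$.

**Step 1: $R_0>0$ on $\{0,\dots,N\}^2$.** We use two-particle antisymmetrization, as in Ref. [12]. Put

$$G_1=f(n,m)f(n',m'),\qquad G_2=f(n,m')f(n',m).$$

Let $\mathcal K$ be $2\lambda$ plus the horizontal hopping of $K$ acting on each of $n,n'$ and its vertical hopping acting on each of $m,m'$. Then $\mathcal KG_j=V_jG_j$, where $V_1=V(n,m)+V(n',m')$ and $V_2=V(n,m')+V(n',m)$. In the region $n<n'$, $m<m'$,

$$V_1-V_2=\beta(e^{\sigma_1n'}-e^{\sigma_1n})(e^{\sigma_2m'}-e^{\sigma_2m})>0 .$$

Suppose that the maximum $c$ of $G_1/G_2$ over this region is at least 1. The function $cG_2-G_1$ vanishes at the maximizing point. It is nonnegative at all neighboring points, because $G_1=G_2$ if $n=n'$ or $m=m'$, and both vanish outside the array. At the maximizing point we obtain

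$$0\le\mathcal K(cG_2-G_1)=(V_2-V_1)G_1<0,\tag{5}$$

a contradiction. Hence $G_1<G_2$, and in particular $R_0>0$.

**Step 2: if all $R_j\ge0$, then all active $R_1$ and $R_2$ are positive.** This step applies to finite arrays and to $Q$. Suppose that an active $R_1(x)$ vanishes. Then all four of its sites lie in the array. Write $f_{i,j}=f(x+ie_1+je_2)$.

Multiplying $f$ by the exponential of an affine function preserves the signs in (4). It also preserves the equation $Kf=Vf$, with the hopping coefficients toward $\pm e_1$ and $\pm e_2$ replaced by other positive constants $a_\pm$ and $b_\pm$. We may therefore assume

$$f_{0,0}=f_{0,1}=f_{1,0}=f_{-1,1}=1 .$$

Put $u=f_{1,1}$, $u'=f_{-1,0}$, $v=f_{-1,2}$, and $v'=f_{1,-1}$. The inequalities $R_0\ge0$ give $u,u'\le1$, and $R_2\ge0$ give $v,v'\le1$. The inequalities $R_1\ge0$ at $x\pm e_1$ and $x\pm e_2$ give

$$f_{2,0}\le u,\qquad f_{-2,1}\le u',\qquad f_{0,2}\ge uv,\qquad f_{0,-1}\ge u'v'.$$

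Define the nonnegative numbers

$$\begin{aligned}
X&=\lambda+a_++a_-u'+b_+v+b_-u'v', & p&=b_+(1-v),\\
Y&=\lambda+a_+u+a_-+b_+uv+b_-v', & p'&=b_-(1-v').
\end{aligned}$$

Substitution in $g=Kf$ yields

$$g_{0,0}\ge X+p,\qquad g_{0,1}\ge Y+p',\qquad g_{1,0}\le Y+up,$$

$$g_{-1,1}=X+u'p'-a_-R_1(x-e_1).$$

We now use the identity

$$(X+p)(Y+p')-(Y+up)(X+u'p')=p(Y-uX)+p'(X-u'Y)+pp'(1-uu').$$

Its right side is nonnegative, since

$$\begin{aligned}
Y-uX&=\lambda(1-u)+(a_-+b_-v')(1-uu'),\\
X-u'Y&=\lambda(1-u')+(a_++b_+v)(1-uu').
\end{aligned}$$

It follows that

$$g_{0,0}\,g_{0,1}-g_{1,0}\,g_{-1,1}\ \ge\ a_-\,g_{1,0}\,R_1(x-e_1).\tag{6}$$

At these four sites $g=V>0$, and $\ln V$ is affine. The left side of (6) is thus zero, which forces $R_1(x-e_1)=0$. This quantity is active, because the sites $x$ and $x-e_1+e_2$ lie in the rectangular array.

Repeating the argument, we obtain vanishing active rhombi arbitrarily far to the left. This is impossible, since the array has a left surface. Exchanging the axes gives the same conclusion for $R_2$.

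**Step 3: deformation.** We use a continuity argument, as is done in continuum convexity problems [13]. On the finite array, replace $\sigma$ by $t\sigma$ with $0\le t\le1$. At $t=0$,

$$f\propto\sin[(n+1)\theta]\,\sin[(m+1)\theta],\qquad\theta=\pi/(N+2).$$

Here $R_0=0$, and all active $R_1,R_2$ are positive because $\sin^2\alpha-\sin(\alpha+\theta)\sin(\alpha-\theta)=\sin^2\theta$. The set of $t$ for which all active $R_1,R_2$ are positive is open by continuity and closed by Steps 1 and 2. It therefore contains $t=1$.

**Step 4: the quadrant.** As $N\to\infty$ the truncated operators converge to $H$ in norm, so their fundamental modes converge to $\phi$. Hence $G_1\le G_2$ and all $R_j\ge0$ for $\phi$. Strictness follows from Step 2 and from (5) with $c=1$.

The inequalities say that the interpolant of $\ln\phi$ has a strictly concave crease along every interior edge. It is therefore concave, and its local maxima are global. Its maximum set is convex, is a union of vertices, edges, and triangles, and cannot contain two adjacent triangles.

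Finally, multiplying the inequalities $R_1(x)>0$ and $R_0(x-e_1)>0$, written as comparisons of products, gives $\phi(x)^2>\phi(x+e_1)\phi(x-e_1)$. The direction $e_2$ follows by symmetry, and the direction $e_1-e_2$ follows from $R_1(x-e_2)$ and $R_2(x-e_1)$. So the maximum set cannot contain two consecutive collinear edges either, and $M$ is a face. ∎

### B. Position at weak chirp

Let $\alpha_1$ and $\alpha_1'$ be the largest zeros of the Airy function $\mathrm{Ai}$ and of its derivative, and put

$$\kappa=\alpha_1'-\alpha_1=1.3193\ldots$$

For $s>0$, consider the chain $m\ge0$ with propagation constants $(\lambda+2)e^{-sm}$ and coupling $e^{-sm}$ between $m$ and $m+1$. Let $B(s)$ be its largest eigenvalue and $\zeta_s$ its fundamental mode. Define

$$F(s)=B(s)\,\frac{\sum_m\zeta_s(m)^2}{\sum_me^{-sm}\zeta_s(m)^2},\qquad F(0)=B(0)=\lambda+4.$$

**Theorem 2.** *If $\sigma_1\to0$ and $\sigma_2\to s\in[0,\infty)$, then every peak $(n_*,m_*)$ satisfies*

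$$n_*=\kappa\,[F(s)\,\sigma_1]^{-1/3}\,[1+o(1)].\tag{7}$$

*When $s=0$, the ratio $\sigma_1/\sigma_2$ is unrestricted.*

*Proof.* Removing the horizontal chirp and bounding the horizontal hopping by 2 gives $\beta_0\le B(\sigma_2)\le\lambda+4$. Finitely supported trial functions give $\liminf\beta_0\ge B(s)$. Since $B$ is continuous for $s>0$, we have $\beta_0\to B(s)$ in all cases.

Let $A$ be the adjacency operator of the half-line in the variable $m$, and put

$$L=\beta_0e^{\sigma_2m}-e^{\sigma_2/2}A .$$

Let $\mu$ be its lowest eigenvalue and $\chi$ the positive normalized eigenvector. For $C=e^{\sigma\cdot x/2}h$ and $E=\lambda+2e^{\sigma_1/2}-\mu$, we have

$$\langle C,(\beta_0-H)C\rangle=e^{\sigma_1/2}\|\nabla_1h\|^2+\beta_0\sum_x(e^{\sigma_1n}-1)e^{\sigma_2m}h^2+\langle h,(L-\mu)h\rangle-E\|h\|^2.\tag{8}$$

The horizontal difference $\nabla_1$ includes the bond to $n=-1$. The form (8) is nonnegative, and it vanishes at the normalized function $f\propto e^{-\sigma\cdot x/2}\phi$. In particular, $E\ge0$.

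We claim that

$$F_\sigma:=\beta_0\langle\chi,e^{\sigma_2m}\chi\rangle=\mu+e^{\sigma_2/2}\langle\chi,A\chi\rangle\ \longrightarrow\ F:=F(s).$$

For $s=0$ this follows from $\beta_0\le F_\sigma\le\lambda+2e^{\sigma_1/2}+2e^{\sigma_2/2}$. For $s>0$, the operator $L$ converges in the norm resolvent sense to an operator with compact resolvent and normalized ground state $\chi_s\propto e^{-sm/2}\zeta_s$. This proves the claim, and also shows that the gap of $L$ stays bounded below when $s>0$.

Put $\varepsilon=\sigma_1^{1/3}$ and $\xi=\varepsilon(n+1)$. Let $E_F$ be the minimum of

$$\int_0^\infty(U'^2+F\xi U^2)\,d\xi$$

over normalized $U$ with $U(0)=0$. The unique positive minimizer is $U_F\propto\mathrm{Ai}(F^{1/3}\xi+\alpha_1)$, whose only maximum is at $\xi=\kappa F^{-1/3}$.

Testing (8) with $h=U(\xi)\chi(m)$, for smooth compactly supported $U$, gives $\limsup E/\varepsilon^2\le E_F$. Evaluating (8) at $f$ then gives

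$$\varepsilon^{-2}\Big[\|\nabla_1f\|^2+\beta_0\sigma_1\sum_xn\,e^{\sigma_2m}f^2+\langle f,(L-\mu)f\rangle\Big]\le E_F+o(1).\tag{9}$$

*Case $s=0$.* We drop the last term in (9), use $e^{\sigma_2m}\ge1$, and add the same inequality with the axes exchanged. Let $\eta=\sigma_2^{1/3}(m+1)$. The bilinear interpolants of $(\sigma_1\sigma_2)^{-1/6}f$ in $(\xi,\eta)$ are bounded in $H^1_0$ and have bounded first moments, so they are precompact in $L^2$. Every limit is normalized and satisfies $\iint[|\nabla U|^2+F(\xi+\eta)U^2]\le2E_F$. It must therefore equal $U_F(\xi)U_F(\eta)$.

*Case $s>0$.* Put $u(n)=\sum_m\chi(m)f(n,m)$. The gap of $L$ and (9) give $\|f-u\otimes\chi\|=O(\varepsilon)$. As before, the interpolants of $\varepsilon^{-1/2}u$ are precompact in $L^2$. If $U$ is a limit, the rescaled row $m$ of $f$ converges to $\chi_s(m)U$. Lower semicontinuity and Fatou's lemma in (9) give $U=U_F$. By (3), $m_*$ is bounded, so along a subsequence it is a fixed row.

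It remains to pass from $L^2$ convergence to convergence of the peak. Consider the rescaled interpolant of $\ln\phi$, on the quadrant if $s=0$ and on the row $m_*$ if $s>0$. It is concave by Theorem 1. On bounded sets of the rescaled variables it differs from the interpolant of $\ln f$ by a constant plus $o(1)$.

After subtracting constants and taking a subsequence, its value at the lattice point nearest to almost any given point converges to the logarithm of the Airy profile. Concave functions with this property are locally uniformly bounded and Lipschitz, so they converge locally uniformly. The limit has a unique maximizer, and concavity forces the maximizers to converge to it. This proves (7). ∎

### C. Control of the mode position

Theorem 1 restricts the peak set to a face. We now show that there is no other restriction.

**Theorem 3.** *For every $\lambda\ge0$, a set $T\subset Q$ equals $M(\sigma)$ for some chirp if and only if $T$ is a face. In particular, every site is the unique peak for a nonempty open set of chirps.*

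*Proof.* Fix a face $T$, an integer $N$ exceeding all its coordinates, and $S=\ln(3\lambda+9)$. If $\sigma_1=S$ and $n\ge1$, then

$$\sum_yH_{xy}\le1+(\lambda+3)e^{-S}=\tfrac43<\sqrt2 .$$

By (3), all peaks then have $n=0$, whatever the value of $\sigma_2$. By Theorem 2 and compactness of $[0,S]$, there is $\sigma_0\in(0,S)$ such that all peaks have $n\ge N$ when $\sigma_1=\sigma_0$ and $0<\sigma_2\le S$. The same statements hold with the axes exchanged.

On the square $\Sigma=[\sigma_0,S]^2$, introduce the weights

$$w_x(\sigma)=\max\{0,\ \phi(x)-\max\phi+\tau\}.$$

For small enough $\tau>0$, the support of $w$ is a face at every point of $\Sigma$, and on the four sides it obeys the restrictions just found for the peaks. Indeed, if $\sigma^{(k)}\to\sigma$ and $\tau_k\to0$, the supports eventually lie in $M(\sigma)$, because $\phi$ decays and is continuous in $\sigma$. A nonempty subset of a face is a face, so no sequence of counterexamples can exist.

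The weighted center

$$c(\sigma)=\frac{\sum_xw_x\,x}{\sum_xw_x}$$

is continuous on $\Sigma$. It satisfies $c_i\ge N$ on the side $\sigma_i=\sigma_0$ and $c_i=0$ on the side $\sigma_i=S$.

The Poincaré–Miranda theorem [14] states that a continuous map from a rectangle to $\mathbb R^2$ has a zero if its $i$th component has opposite weak signs on the $i$th pair of sides. Hence $c(\sigma)$ equals the barycenter of $T$ for some $\sigma\in\Sigma$. Barycentric coordinates in a triangulation are unique, so the support of $w$ is $T$ and the weights on $T$ are equal. This means that $M(\sigma)=T$.

Having a given unique peak is an open condition, by continuity of $\phi$. ∎

Thus the terraces of Ref. [6] skip no site, and they meet in the pattern of a honeycomb. The sites $(n+1,m)$ and $(n,m+1)$ can share the maximum, whereas $(n,m)$ and $(n+1,m+1)$ never do. In particular, an isotropic chirp cannot move the peak directly from one diagonal site to the next. In between there is an interval of chirps in which the peak is a pair of off-diagonal sites.

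We also obtain a design rule. If a peak lies at $(n,m)$ with $n,m\to\infty$, then (3) forces $\sigma\to0$. By Theorem 2, the required chirp is

$$\sigma_1\sim\frac{\kappa^3}{(\lambda+4)\,n^3},\qquad\sigma_2\sim\frac{\kappa^3}{(\lambda+4)\,m^3},\qquad\kappa^3=2.296\ldots\tag{10}$$

## IV. Surface solitons in chirped nonlinear lattices

A *nodeless soliton* is a positive solution $C\in\ell^2(Q)$ of (1). The threshold $P_{\rm th}(x)$ is the infimum of the powers of all nodeless solitons that attain their maximum at $x$, with $\inf\emptyset=\infty$. It refers to all such solutions, not just to one branch.

The existence and stability of small solitons that bifurcate from a linear mode are classical [15]. We give a short proof with explicit constants and combine it with Sec. III.

**Theorem 4.**

*(a) For $0<\gamma P<\Gamma/2$ there is exactly one nodeless soliton of power $P$, and it is orbitally stable.*

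*(b) With $\delta_x=\max\phi-\phi(x)$,*

$$\gamma P_{\rm th}(x)\ge\frac{\Gamma\,\delta_x}{\sqrt{2+\delta_x^2}}.\tag{11}$$

*Hence at most three sites are thresholdless at any chirp.*

*(c) For every site $x$ there is a nonempty open set of chirps for which $P_{\rm th}(x)=0$ and $\inf_{y\ne x}P_{\rm th}(y)>0$.*

*Proof.* Let $C$ be a nodeless soliton and put $W=\gamma C^2$, so that $0\le W\le\gamma P$. Since $C$ is positive, $\beta$ is the largest eigenvalue of $H+W$. By the min–max principle, $\beta\ge\beta_0$, and the rest of the spectrum of $H+W$ lies at or below $\beta_0-\Gamma+\gamma P$.

Write $C/\sqrt P=c\phi+r$ with $r\perp\phi$ and $c>0$. Projecting (1) onto the orthogonal complement of $\phi$ gives

$$\|r\|\le\gamma P/\Gamma.\tag{12}$$

If $C$ is largest at $x$, comparison with a site of $M$ gives $c\,\delta_x\le\sqrt2\,\|r\|$. Together with $c^2=1-\|r\|^2$ and (12), this proves (11).

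For existence in (a), we maximize

$$\mathcal E[\psi]=\langle\psi,H\psi\rangle+\frac\gamma2\sum|\psi|^4$$

at power $P$. The supremum satisfies $\mathcal E_P\ge\beta_0P$. Let a nonnegative maximizing sequence converge weakly to a function of power $P'$. Compactness of $H$, the Brezis–Lieb splitting of the quartic term [16], and scaling give

$$\mathcal E_P\le\frac{P'}{P}\,\mathcal E_P+\frac\gamma2(P-P')^2 .$$

If $P'<P$, then $\mathcal E_P\le\gamma P^2/2<\beta_0P$, which is impossible. So the supremum is attained. The maximizer solves (1), and it is positive because the lattice is connected.

Now let $C$ be any nodeless soliton of power $P$. Let $\psi$ be any complex field of the same power, and let $\psi_\perp$ be its component orthogonal to $C$. Then

$$\mathcal E[C]-\mathcal E[\psi]=\langle\psi,(\beta-H-W)\psi\rangle-\frac\gamma2\sum(|\psi|^2-C^2)^2\ \ge\ (\Gamma-2\gamma P)\|\psi_\perp\|^2 .\tag{13}$$

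Here the first term is at least $(\Gamma-\gamma P)\|\psi_\perp\|^2$. The sum is at most the squared Hilbert–Schmidt norm of $\psi\psi^*-CC^*$, which equals $2P\|\psi_\perp\|^2$.

For $\gamma P<\Gamma/2$, inequality (13) shows that $C$ is the unique maximizer up to a phase. Since $\mathcal E$ and $P$ are continuous on $\ell^2$ and conserved, it also gives orbital stability.

For (c), choose a chirp with $M=\{x\}$ by Theorem 3. Then $\inf_{y\ne x}\delta_y>0$, and (11) bounds all other thresholds from below. The solitons in (a) must therefore peak at $x$ when $P$ is small. ∎

Finally, we consider the corner for isotropic chirp. From here on $\sigma$ denotes the common value $\sigma_1=\sigma_2$.

**Theorem 5.** *The equation $\beta_0(\sigma)=\lambda+2$ has a unique root $\sigma_c$, and $P_{\rm th}(0)=0$ if and only if $\sigma\ge\sigma_c$. For $\sigma<\sigma_c$,*

$$\gamma P_{\rm th}(0)\ge\beta_0(\sigma)-\lambda-2>0.$$

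*As $\sigma\uparrow\sigma_c$,*

$$\gamma P_{\rm th}(0)=\frac{|\beta_0'(\sigma_c)|}{J}\,(\sigma_c-\sigma)+O\big((\sigma_c-\sigma)^2\big),\qquad J=\phi(0)^2-\sum_x\phi(x)^4>0,\tag{14}$$

*where $J$ is evaluated at $\sigma_c$. The thresholds at $e_1$ and $e_2$ are zero just below $\sigma_c$, and are bounded away from zero at and just above it. Moreover, $\sigma_c<\ln[(\lambda+2)/(\lambda+1)]$, and for $\lambda=1$ we have $\ln(6/5)<\sigma_c<\ln(5/4)$.*

*Proof.* The entries of $H$ decrease with $\sigma$, so $\beta_0'=\langle\phi,H'\phi\rangle<0$. We showed in Sec. III B that $\beta_0\to\lambda+4$ as $\sigma\to0$. At $e^{-\sigma}=(\lambda+1)/(\lambda+2)$, all row sums of $H$ are at most $\lambda+2$, and some are smaller. Summing $H\phi=\beta_0\phi$ over the lattice then gives $\beta_0<\lambda+2$. This proves the existence and uniqueness of $\sigma_c$, and its upper bound.

At the corner, Eq. (1) reads

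$$C(e_1)+C(e_2)=\big[\beta-\lambda-\gamma C(0)^2\big]\,C(0).\tag{15}$$

Put $\Delta=\beta_0-\lambda-2$. For the linear mode, symmetry and (15) give $2\phi(e_1)/\phi(0)=2+\Delta$. By Theorem 1, $M=\{0\}$ for $\sigma>\sigma_c$, so $P_{\rm th}(0)=0$ there. At $\sigma_c$ we have $M=\{0,e_1,e_2\}$, and $J>0$ follows from $\phi(0)=\max\phi$ and $\|\phi\|=1$.

For a soliton that is largest at the corner, (15) gives $2\ge\beta_0-\lambda-\gamma P$. This is the stated lower bound.

By Theorem 4, there is $P_0>0$ with the following property for all $\sigma$ near $\sigma_c$. For each $P<P_0$ the nodeless soliton is unique, hence symmetric in $n,m$, and its maxima lie in $\{0,e_1,e_2\}$. Pairing (1) with $\phi$ and using (12), we find

$$\beta-\beta_0=\gamma\,\frac{\sum C^3\phi}{\sum C\phi}=\gamma P\sum\phi^4+O(P^2).$$

Equation (15) then becomes, uniformly in $\sigma$,

$$\frac{2C(e_1)}{C(0)}-2=\Delta-\gamma PJ(\sigma)+O(P^2).\tag{16}$$

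The corner is a maximum exactly when (16) is nonpositive.

- For small $\Delta>0$, this first happens at $\gamma P=\Delta/J+O(\Delta^2)$, which gives (14). At lower powers the maxima are at $e_1$ and $e_2$, so their thresholds vanish.
- For $\Delta\le0$, expression (16) is negative for all $P<P_0$, after decreasing $P_0$ if necessary. Hence $P_{\rm th}(0)=0$ and $P_{\rm th}(e_i)\ge P_0$.

For $\lambda=1$ we use two test functions $v$, symmetric in $n,m$:

| $e^\sigma$ | $(0,0)$ | $(1,0)$ | $(2,0)$ | $(1,1)$ | $(3,0)$ | $(2,1)$ | $n+m\ge4$ |
|---|---|---|---|---|---|---|---|
| $6/5$ | 100 | 100 | 50 | 90 | 14 | 40 | $0$ |
| $5/4$ | 100 | 100 | 55 | 95 | 25 | 50 | $25\cdot2^{4-n-m}$ |

The sign of $Hv-3v$ is that of

$$\sum_i\big[v(x+e_i)+e^\sigma v(x-e_i)\big]-\big(3e^{\sigma(n+m)}-1\big)v(x).$$

Substitution shows that this expression is nonnegative for the first function and nonpositive for the second. In neither case does it vanish identically. Pairing with $\phi$ gives $\beta_0>3$ at $e^\sigma=6/5$ and $\beta_0<3$ at $e^\sigma=5/4$. ∎

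The critical chirp therefore marks the arrival of the linear peak at the corner, not the birth of a localized mode. Below it, thresholdless solitons still exist, but they are centered on other waveguides.

## V. Conclusions

We have proved that the fundamental mode of the exponentially chirped square lattice has a single hump for every chirp. Its possible peak sets are exactly the sites, edges, and triangles of a fixed triangulation. As a result, two chirp parameters suffice to select any waveguide of the infinite array as the only site with thresholdless nodeless solitons. Equation (10) gives the chirp needed for a distant waveguide, and Eq. (14) gives the law by which the corner threshold disappears.

These results turn the control scheme proposed in Ref. [6] into an exact statement. They do not cover the second model of that work, in which only the propagation constants are chirped. We have established uniqueness of the critical chirp only in the isotropic case, and whether every terrace is connected remains open.
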